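\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\precdot}{\prec\mathrel{\mkern-5mu}\mathrel{\cdot}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of Sack's Realization of Poset Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sack realized the poset associahedron of a finite connected poset $P$ using one explicit inequality for each tube of $P$. We give a short, self-contained proof of his theorem, based on a single estimate and a dimension count. The same argument proves his realization of affine poset cyclohedra.
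\end{abstract}

\maketitle

\section{Introduction}

The poset associahedron $\mathscr A(P)$ of a finite connected poset $P$ is a simple polytope whose faces are indexed by the proper tubings of $P$. It is an associahedron when $P$ is a chain and a permutohedron when $P$ is a claw. Galashin~\cite{Galashin} defined these polytopes and their periodic analogues, the affine poset cyclohedra. He proved that they exist by stellar subdivision, starting from the duals of order polytopes~\cite{Stanley}. Sack~\cite{Sack} then found explicit inequalities for both families, with exponential right-hand sides like those of Devadoss for graph associahedra~\cite{Devadoss}. Independently, Mantovani, Padrol, and Pilaud~\cite{MPP} obtained both families as sections of nestohedra. They work within a general theory of nested complexes of oriented matroids, and recover Sack's construction as a projection.

Sack's proof rests on three estimates. One excludes overlapping tubes, a second excludes cycles of tubes, and a third shows that the point determined by a maximal tubing satisfies all the other inequalities strictly. The third also uses the fact that a maximal tubing splits each of its tubes into two parts.

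In this paper we prove Sack's theorems, with his constants, from one estimate. Two observations make this possible. First, two tubes that are tight at the same point, are not nested, and contain comparable elements must occupy disjoint intervals of the real line. This excludes overlaps and cycles together. Second, it pays to relax Sack's normalizing equation to an inequality. The resulting polyhedron is unbounded, so any tubing can be made tight by moving its maximal tubes far apart. A count then shows that every vertex of this polyhedron is simple and satisfies the original equation. This replaces the third estimate. We need neither the structure of maximal tubings nor Galashin's existence theorem, both for finite and for affine posets.

Several ingredients are borrowed. The comparison of Sack's linear forms with diameters, and the idea of testing the convex hull of incompatible tubes, come from~\cite[Lemmas~3.3 and~4.2]{Sack}. Counting a nested family of tight constraints at a vertex is a standard technique in combinatorial optimization; see~\cite{LRS}. The only results we use without proof are the basic facts on polyhedra in Section~\ref{sec:polyhedra}.

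\section{Background}

\subsection{Poset Associahedra}

We write $i\precdot j$ when $j$ covers $i$.

\begin{definition}
Let $(P,\preceq)$ be a finite connected poset.
\begin{itemize}
\item A subset of $P$ is \emph{connected} if it induces a connected subgraph of the Hasse diagram. It is \emph{convex} if it contains every element lying between two of its elements.
\item A \emph{tube} is a connected convex subset with at least two elements. Tubes other than $P$ are \emph{proper}.
\item Two sets are \emph{nested} if one contains the other. For disjoint $\sigma,\tau\subseteq P$, we write $\sigma\prec\tau$ if $a\prec b$ for some $a\in\sigma$ and $b\in\tau$.
\item A \emph{tubing} is a set of tubes, any two nested or disjoint, that contains no cycle $\tau_1\prec\dots\prec\tau_k\prec\tau_1$. It is \emph{proper} if all of its tubes are.
\end{itemize}
A polytope \emph{realizes} $\mathscr A(P)$ if it is simple of dimension $|P|-2$ and its poset of nonempty faces is isomorphic to the poset of proper tubings under reverse inclusion.
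\end{definition}

Let $\R^P_{\Sigma=0}$ be the space of functions $p\colon P\to\R$ with sum $0$. For a finite set $\tau$ of elements, put
\[
\alpha_\tau(p):=\sum_{\substack{i\precdot j\\ i,j\in\tau}}(p_j-p_i).
\]
Adding a constant to $p$ does not change $\alpha_\tau(p)$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.3]{Sack}}]\label{thm:finite}
Let $P$ be a connected poset with $n\ge2$ elements. Then
\[
Q(P):=\{p\in\R^P_{\Sigma=0}\mid \alpha_P(p)=n^{2n},\ \ \alpha_\tau(p)\ge n^{2|\tau|}\text{ for all proper tubes }\tau\}
\]
realizes $\mathscr A(P)$. The face of a proper tubing $T$ is given by $\alpha_\tau(p)=n^{2|\tau|}$ for all $\tau\in T$.
\end{theorem}

\subsection{Affine Poset Cyclohedra}

\begin{definition}
An \emph{affine poset} of order $n\ge1$ is a partial order $\tilde P=(\Z,\preceq)$ that is invariant under $i\mapsto i\pm n$, satisfies $i\prec i+n$ for all $i$, and is \emph{strongly connected}: for all $i,j$ there is $k\in\Z$ with $i\preceq j+kn$.
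\begin{itemize}
\item A \emph{proper tube} is a connected convex subset with at least two elements, no two of which are congruent modulo $n$. Its \emph{translates} are the sets $\tau+kn$ for $k\in\Z$.
\item A \emph{proper tubing} is a set of proper tubes, closed under taking translates, that contains no cycle and in which any two tubes are nested or disjoint.
\end{itemize}
A polytope \emph{realizes} the affine poset cyclohedron $\mathscr C(\tilde P)$ if it is simple of dimension $n-1$ and its poset of nonempty faces is isomorphic to the poset of proper tubings under reverse inclusion.
\end{definition}

Let $V$ be the space of functions $p\colon\Z\to\R$ for which $p_{i+n}-p_i$ does not depend on $i$, modulo constant functions. It has dimension $n$. Put $\alpha_{\tilde P}(p):=p_{i+n}-p_i$ and $c:=n^{2(n+1)}$.

\begin{theorem}[{\cite[Theorem 2.8]{Sack}}]\label{thm:affine}
Let $\tilde P$ be an affine poset of order $n$. Then
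\[
Q(\tilde P):=\{p\in V\mid \alpha_{\tilde P}(p)=c,\ \ \alpha_\tau(p)\ge n^{2|\tau|}\text{ for all proper tubes }\tau\}
\]
realizes $\mathscr C(\tilde P)$, with faces described as in Theorem~\ref{thm:finite}.
\end{theorem}

The convention $p_{i+n}=p_i+c$ is that of~\cite{Galashin}. The opposite sign in the definition of affine maps in the arXiv version of~\cite{Sack} is a misprint.

\subsection{Polyhedra and nested families}\label{sec:polyhedra}

Let $R$ be a polyhedron given by finitely many linear inequalities. The \emph{tight set} of a point of $R$ is the set of inequalities that hold there with equality. We use two textbook facts~\cite[Chapter~8]{Schrijver}.
\begin{itemize}
\item[(F1)] Turning some inequalities into equations gives a face of $R$. Applied to the tight sets of the points of $R$, ordered by reverse inclusion, this is an isomorphism onto the poset of nonempty faces.
\item[(F2)] If $R$ contains no line, then every nonempty face contains a vertex. The linear forms that are tight at a vertex span the dual of the ambient space.
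\end{itemize}
We also need a familiar count.

\begin{lemma}\label{le:count}
Consider a family of subsets of an $m$-element set, $m\ge1$, each of size at least $2$. If any two members are nested or disjoint, then there are at most $m-1$ members.
\end{lemma}

\begin{proof}
Start from the partition into singletons and go through the members in order of increasing size. Each is a union of at least two current parts, which we merge. The number of parts can drop at most $m-1$ times.
\end{proof}

\section{Configurations on a line}

In this section $P$ is any poset whose intervals are finite, and $p\colon P\to\R$ is order-preserving. For a finite nonempty $S\subseteq P$, let
\[
I_S:=\Big[\min_{i\in S}p_i,\ \max_{i\in S}p_i\Big]\subset\R,
\]
and let $\diam_S(p)$ be the length of $I_S$. Let $\conv(S)$ be the set of $x\in P$ such that $i\preceq x\preceq j$ for some $i,j\in S$.

\begin{lemma}\label{le:diam}
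Let $\sigma,\tau\subseteq P$ be finite, nonempty, and connected.
\begin{enumerate}
\item We have $\diam_\tau(p)\le\alpha_\tau(p)\le\binom{|\tau|}{2}\diam_\tau(p)$.
\item If $a\preceq b$ for some $a\in\sigma$ and $b\in\tau$, then $\rho:=\conv(\sigma\cup\tau)$ is finite, convex, and connected. If also $I_\sigma$ meets $I_\tau$, then $\diam_\rho(p)\le\diam_\sigma(p)+\diam_\tau(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum $\alpha_\tau(p)$ has at most $\binom{|\tau|}2$ terms, each between $0$ and $\diam_\tau(p)$. The terms along a path in $\tau$ from a minimizer of $p$ to a maximizer add up to at least $\diam_\tau(p)$.

(2) The set $\rho$ is a finite union of intervals of $P$, and it is convex by transitivity. So comparable elements of $\rho$ are joined by a chain of covers in $\rho$. This joins $\sigma$ to $\tau$, and joins every element of $\rho$ to $\sigma\cup\tau$. Finally, each value of $p$ on $\rho$ lies between two of its values on $\sigma\cup\tau$, so $I_\rho=I_\sigma\cup I_\tau$ when these two intervals meet.
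\end{proof}

\section{Realizing poset associahedra}\label{sec:finite}

To allow induction, we fix $n$ and let $P$ be any connected poset with $2\le|P|\le n$. Define
\[
R(P):=\{p\in\R^P_{\Sigma=0}\mid \alpha_\tau(p)\ge n^{2|\tau|}\text{ for all tubes $\tau$, including }\tau=P\}.
\]
For $p\in R(P)$, let $T(p)$ be the set of tubes whose inequality is tight at $p$.

Every covering pair is a tube, so the points of $R(P)$ are order-preserving. By Lemma~\ref{le:diam}(1), $\diam_P(p)\le\alpha_P(p)$ on $R(P)$. Thus $\alpha_P$ is bounded below on $R(P)$ and has bounded level sets there. In particular, $R(P)$ contains no line.

We derive Theorem~\ref{thm:finite} from the next three lemmas. Only the first involves an estimate.

\begin{lemma}\label{le:tight}
For every $p\in R(P)$, the set $T(p)$ is a tubing.
\end{lemma}

\begin{lemma}\label{le:vertex}
If $v$ is a vertex of $R(P)$, then $P\in T(v)$, and the forms $\alpha_\tau$ for $\tau\in T(v)$ are linearly independent.
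\end{lemma}

\begin{lemma}\label{le:exists}
Every tubing $T$ is contained in $T(v)$ for some vertex $v$ of $R(P)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:tight}]
Suppose that $\sigma,\tau\in T(p)$ are not nested and that $a\preceq b$ for some $a\in\sigma$ and $b\in\tau$. We claim that $I_\sigma$ lies strictly to the left of $I_\tau$.

Since $p_a\le p_b$, it is enough to show that the two intervals are disjoint. Suppose they meet. The tube $\rho=\conv(\sigma\cup\tau)$ has some size $m\le n$, and $|\sigma|,|\tau|\le m-1$. By Lemma~\ref{le:diam},
\begin{equation}\label{eq:estimate}
\alpha_\rho(p)\le\binom m2\big(\alpha_\sigma(p)+\alpha_\tau(p)\big)\le m(m-1)\,n^{2(m-1)}<n^{2m}.
\end{equation}
This contradicts $p\in R(P)$ and proves the claim.

The case $a=b$ of the claim shows that tubes of $T(p)$ that are not nested are disjoint. The claim also shows that the intervals move strictly to the right along any sequence $\tau_1\prec\tau_2\prec\cdots$ in $T(p)$, so there is no cycle.
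\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:vertex}]
By Lemma~\ref{le:tight}, we may apply Lemma~\ref{le:count} to $T(v)\cup\{P\}$. By (F2), the forms tight at $v$ span a space of dimension $|P|-1$. Therefore
\[
|T(v)\cup\{P\}|\le|P|-1\le|T(v)|.
\]
So $P\in T(v)$, and the tight forms are a basis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:exists}]
We use induction on $|P|$. By Lemma~\ref{le:vertex} we may assume $P\notin T$. By (F2) it suffices to find any point $p\in R(P)$ with $T\subseteq T(p)$, since such points form a face.

Partition $P$ into \emph{blocks}: the maximal tubes of $T$, and the remaining elements as singletons. The relation $\prec$ has no cycle on blocks. Indeed, a shortest cycle would contain a singleton, because $T$ is a tubing. Say it contains $B\prec\{x\}\prec B'$. Then $B\ne B'$ by convexity, and $B\prec B'$ gives a shorter cycle.

We can therefore number the blocks so that $B_s\prec B_t$ implies $s<t$. Put $f_i:=s$ for $i\in B_s$. Then $f$ is order-preserving, and for every tube $\tau$,
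\begin{equation}\label{eq:height}
\alpha_\tau(f)=0\ \text{ if $\tau$ lies in one block,}\qquad \alpha_\tau(f)>0\ \text{ otherwise.}
\end{equation}

Let $B$ be a block with $|B|\ge2$. As $B$ is convex, the covers and tubes of the poset $B$ are those of $P$ that lie in $B$. By induction, $R(B)$ has a point at which all tubes of $T$ inside $B$ are tight. Combine these points into a function $q$ on $P$, equal to $0$ on the singleton blocks, and set
\[
p:=q+Mf.
\]
By~\eqref{eq:height}, for every $M$ the inequalities of tubes inside a block hold at $p$, and those of $T$ are tight. For large $M$ all other inequalities hold too. Subtracting a constant from $p$ gives the required point of $R(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $|P|=n$. Then $Q(P)$ is the face of $R(P)$ on which $P$ is tight. It is a level set of $\alpha_P$, so it is bounded. By (F1), we must show that the sets $T(p)\setminus\{P\}$ for $p\in Q(P)$ are exactly the proper tubings. They are proper tubings by Lemma~\ref{le:tight}.

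Conversely, let $T$ be a proper tubing. Lemma~\ref{le:exists} gives a vertex $v$ with $T\cup\{P\}\subseteq T(v)$. By Lemma~\ref{le:vertex}, there is a vector $u$ with $\alpha_\tau(u)=0$ for $\tau\in T\cup\{P\}$ and $\alpha_\tau(u)=1$ for all other $\tau\in T(v)$. For small $\varepsilon>0$, the point $v+\varepsilon u$ lies in $Q(P)$ and has tight set $T\cup\{P\}$.

Near this point, the face of $T$ is cut out of $\R^P_{\Sigma=0}$ by $|T|+1$ independent equations, so it has dimension $n-2-|T|$. Hence $Q(P)$ has dimension $n-2$, its facets correspond to the proper tubes, and each vertex lies on exactly $n-2$ facets.
\end{proof}

\section{Realizing affine poset cyclohedra}

Let $\tilde P$ be an affine poset of order $n$. We again relax the equation, and define
\[
R(\tilde P):=\{p\in V\mid \alpha_{\tilde P}(p)\ge c,\ \ \alpha_\tau(p)\ge n^{2|\tau|}\text{ for all proper tubes }\tau\}.
\]
Let $T(p)$ be the set of proper tubes that are tight at $p$. Translates of a tube give the same inequality, which we count once.

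We first check that the setting of Section~\ref{sec:finite} carries over. For all $i,j\in\Z$,
\begin{equation}\label{eq:max}
\{k\in\Z\mid i+kn\preceq j\}\ \text{ is nonempty and bounded above.}
\end{equation}
Both parts follow from strong connectivity; for the second, $j\preceq i+\ell n$ forces $k\le\ell$. Hence an interval of $\tilde P$ meets each residue class in a finite set, and Lemma~\ref{le:diam} applies. Each residue class is a chain, so the Hasse diagram has degrees at most $2n$. There are therefore finitely many proper tubes up to translation, and $R(\tilde P)$ is a polyhedron.

A covering pair either is a proper tube or lies in one residue class, so the points of $R(\tilde P)$ are order-preserving. If $i\preceq j+kn$, they satisfy $p_i-p_j\le k\,\alpha_{\tilde P}(p)$. Thus $\alpha_{\tilde P}$ is bounded below on $R(\tilde P)$ and has bounded level sets there, and $R(\tilde P)$ contains no line.

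\begin{lemma}\label{le:tight_affine}
For every $p\in R(\tilde P)$, the set $T(p)$ is a proper tubing.
\end{lemma}

\begin{lemma}\label{le:vertex_affine}
If $v$ is a vertex of $R(\tilde P)$, then $\alpha_{\tilde P}(v)=c$. The form $\alpha_{\tilde P}$ and the forms $\alpha_\tau$, one for each translation class in $T(v)$, are linearly independent.
\end{lemma}

\begin{lemma}\label{le:exists_affine}
Every proper tubing $T$ is contained in $T(v)$ for some vertex $v$ of $R(\tilde P)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:tight_affine}]
We may assume $n\ge2$, since otherwise there are no proper tubes. The set $T(p)$ is closed under translation. The proof of Lemma~\ref{le:tight} applies once we know that the set $\rho$ in it is a proper tube. By Lemma~\ref{le:diam}, $\diam_\rho(p)\le2n^{2n}<c$. The values of $p$ at distinct congruent elements differ by at least $c$, so $\rho$ contains no such pair.
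\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:vertex_affine}]
Reduce the tubes of $T(v)$ modulo $n$, which preserves their sizes. If the images of $\sigma$ and $\tau$ meet, then some translate of $\sigma$ meets $\tau$, and so is nested with $\tau$. Hence the images are nested, and they are equal only if $\sigma$ is a translate of $\tau$. By Lemma~\ref{le:count}, $T(v)$ has at most $n-1$ translation classes. The tight forms span a space of dimension $n$, so they include $\alpha_{\tilde P}$ and are a basis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:exists_affine}]
Form blocks as in the proof of Lemma~\ref{le:exists}. As shown there, $\prec$ has no cycle on blocks, so it generates a partial order $\le$ on them. This order is invariant under translation, is strongly connected, and satisfies $B<B+n$. Let $C_1,\dots,C_r$ represent the translation classes of blocks. By the argument for~\eqref{eq:max}, we can define
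\[
k_s(B):=\max\{k\in\Z\mid C_s+kn\le B\},\qquad f_i:=\sum_{s=1}^r k_s(B)\ \text{ for }i\in B.
\]
Each $k_s$ is weakly increasing and satisfies $k_s(B+n)=k_s(B)+1$. If $B<B'=C_s+\ell n$, then $k_s(B)<\ell=k_s(B')$. So $f$ is constant on blocks and strictly increases along each cover between two blocks. It therefore satisfies~\eqref{eq:height}, and $f\in V$ with $\alpha_{\tilde P}(f)=r>0$.

Each $C_s$ has at most $n$ elements. If $|C_s|\ge2$, Lemma~\ref{le:exists} gives a point of $R(C_s)$ at which all tubes of $T$ inside $C_s$ are tight. Combine these points, and the value $0$ on singleton blocks, into a function $q$ with $q_{i+n}=q_i$. As before, for large $M$ the point $q+Mf$ lies in $R(\tilde P)$ and all tubes of $T$ are tight there. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The proof of Theorem~\ref{thm:finite} now applies with Lemmas~\ref{le:tight_affine}--\ref{le:exists_affine}, with $\alpha_{\tilde P}$ in place of $\alpha_P$, and with translation classes in place of tubes. Since $\dim V=n$, a proper tubing with $t$ classes gives a face of dimension $n-1-t$.
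\end{proof}

\section{Remarks}

\begin{remark}
Apart from their positivity, the right-hand sides were used only in~\eqref{eq:estimate} and in the inequality $2n^{2n}<c$. This makes it easy to lower them. For $n\ge2$, both theorems remain true with $n^{2m}$ replaced by any positive numbers $b_m$ such that
\[
b_m\ge2m\,b_{m-1}\quad(3\le m\le n),
\]
and with any $c>2b_n$. For example, one can take $b_m=2^m\,m!$, which does not depend on $n$.

To see this, we recheck~\eqref{eq:estimate}, assuming without loss of generality that $|\sigma|\le|\tau|$. If $|\tau|\le m-2$, then $\alpha_\rho(p)\le m(m-1)\,b_{m-2}<b_m$. If $|\tau|=m-1$, then at most $m-1$ covers in $\rho$ are not contained in $\tau$. Each contributes at most $\diam_\rho(p)\le2b_{m-1}$, so $\alpha_\rho(p)\le(2m-1)\,b_{m-1}<b_m$.
\end{remark}

\begin{remark}
Sack notes that other linear forms can play the role of $\alpha_\tau$~\cite[Remark~6.2]{Sack}. Section~\ref{sec:finite} uses only three properties of these forms: $\alpha_\tau(p)$ depends only on $p|_\tau$ up to an additive constant, it equals $p_j-p_i$ when $\tau$ is a covering pair $i\precdot j$, and it satisfies Lemma~\ref{le:diam}(1). So the same proof covers, for instance, the sum of $p_j-p_i$ over all pairs $i\prec j$ in $\tau$, or over the edges of a spanning tree of the Hasse diagram of $\tau$.
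\end{remark}

\end{document}
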